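\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Normal generators of the Johnson kernel]{Normal generators\\ of the Johnson kernel\\ of a closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Johnson kernel of a closed orientable surface of genus $g\geq 3$ is the normal closure of a single mapping class, which can be chosen pseudo-Anosov with arbitrarily large translation length on the curve graph. This answers two questions of Lanier and Margalit. The statement on translation lengths extends to the Torelli group, to the level $m$ subgroups and to the normal closure of any mapping class of small support. Finally, we prove that in each genus only finitely many terms of the Johnson filtration are normal closures of one element.
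\end{abstract}

\maketitle

\section{Introduction}

In \cite{LM}, Lanier and Margalit developed a method for computing the normal closure of a mapping class, and in \cite{Les} Le\'sniak adapted it to periodic mapping classes of non-orientable surfaces. The purpose of this paper is to apply the method inside normal subgroups of infinite index, and so to answer two questions raised in the introduction of \cite{LM}.

Let $\M=\M(S_g)$ be the mapping class group of a closed orientable surface of genus $g\geq 3$. This group is the normal closure of one Dehn twist \cite{Lick}, and Johnson proved that the Torelli group $\I$ is the normal closure of one bounding pair map \cite{J1}. The next term of the Johnson filtration, the Johnson kernel $\K$, is generated by twists about separating curves \cite{J2}. Curves of genus 1 and 2 suffice \cite{J1} (see \cite{Bog} for punctured surfaces), so $\K$ is the normal closure of two elements. For $g=3$ these are conjugate, but for $g\geq 4$ no single twist will do. The first question of Lanier and Margalit is whether $\K$, or any later term of the filtration, is the normal closure of a single element.

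The second question concerns translation length on the curve graph. Dahmani, Guirardel and Osin proved that suitable large powers of a pseudo-Anosov element have free normal closure \cite{DGO}. On the other hand, $\M$ is the normal closure of pseudo-Anosov elements of arbitrarily large translation length \cite[Theorem 1.4]{LM}. For $\I$ and the level $m$ subgroups, the corresponding statement was proved with stretch factor in place of translation length \cite[Theorem 1.3]{LM}. Lanier and Margalit ask whether a pseudo-Anosov element of large translation length can have a normal closure other than $\M$, a free group, or the preimage of $\{\pm I\}$ under the action on homology. We know of no earlier answer to either question.

The method of \cite{LM,Les} has two parts. If a map, typically a periodic one, sends a curve to a curve in a standard position, then the resulting commutator makes its normal closure large. In the opposite direction, actions on homology show that a normal closure is small. A standard pair of curves forces the quotient of the mapping class group to be abelian, which is too much for our purposes. We therefore use the first part in a relative form, whose conclusion is only that one chosen element becomes central. The periodic map still does the work, but it is now concealed in a pseudo-Anosov factor of the normal generator.

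We need some notation. We write $\nc{f}$ for the normal closure of $f$ in $\M$, and $\ell(f)$ for its asymptotic translation length on the curve graph. By a \emph{subsurface of genus $j$} we always mean a compact connected one with exactly one boundary component. For $m\geq 1$ the kernel of the action of $\M$ on $H_1(S_g;\mathbb{Z}_m)$ is denoted by $\M[m]$. With $\pi=\pi_1(S_g)$, $\gamma_1\pi=\pi$ and $\gamma_{k+1}\pi=[\pi,\gamma_k\pi]$, the Johnson filtration is
\[
\J_k=\ker\big(\M\to\mathrm{Out}(\pi/\gamma_{k+1}\pi)\big),
\]
so that $\J_1=\I$ and $\J_2=\K$. We say that a normal subgroup $N$ of $\M$ \emph{has long normal generators} if for every $L$ there is a pseudo-Anosov element $w$ with $\ell(w)>L$ and $\nc{w}=N$.

Our main results are the following.

\begin{thm}\label{thm:kernel}
Let $g\geq 3$ and $h=\lfloor g/2\rfloor$. Let $d$ and $d'$ be the boundaries of nested subsurfaces of $S_g$ of genus $h-1$ and $h$, with $T_d=1$ if $h=1$. Then $\K=\nc{T_{d'}T_d^{-1}}$.
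\end{thm}

\begin{rem}
Morita constructed a conjugation invariant homomorphism $\K\to\mathbb{Z}$ whose value on the twist about the boundary of a subsurface of genus $j$ is $j(g-j)$; see \cite{Mor}. Since $\gcd(g-1,2(g-2))\leq 2$, a normal generator of $\K$ must have value $\pm1$ or $\pm2$. This rules out a single twist for $g\geq 4$, and it explains why our curves lie in the middle of the surface.
\end{rem}

\begin{thm}\label{thm:long}
Let $g\geq 3$. Let $Z\subset S_g$ be either a subsurface of genus $p$, where $2\leq p\leq g-1$, or a two-holed torus with connected complement. Let $u\in\M$ be supported in the complement of $Z$. Suppose that $\nc{u}$ contains an element which is supported in $Z$ and is not a product of powers of twists about components of $\partial Z$. Then $\nc{u}$ has long normal generators.
\end{thm}

\begin{cor}\label{cor:long}
For $g\geq 3$, each of the following groups has long normal generators.
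\begin{enumerate}
\item The Johnson kernel $\K$.
\item The Torelli group $\I$ and the groups $\M[m]$, $m\geq 1$.
\item The normal closure of any non-trivial mapping class supported in a subsurface of genus less than $g/2$.
\end{enumerate}
\end{cor}

Part (1) answers both questions at once, since $\K$ is a subgroup of $\I$ containing $\mathbb{Z}^2$. Part (2) strengthens \cite[Theorem 1.3]{LM}, because large translation length on the curve graph implies large stretch factor. Part (3) includes the normal closure of any non-zero power of a non-separating twist.

If $N$ is the normal closure of one element, then $N/[N,\M]$ is cyclic. For elements of small support in large genus this is the only obstruction.

\begin{thm}\label{thm:crit}
Let $N$ be the normal closure of $r\geq 1$ non-trivial mapping classes, each supported in a subsurface of genus $j$, and let $g>(r+2)j$. The following conditions are equivalent.
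\begin{enumerate}
\item $N/[N,\M]$ is cyclic.
\item $N$ is the normal closure of one element.
\item $N$ has long normal generators.
\end{enumerate}
\end{thm}

In a fixed genus, the deep terms of the Johnson filtration behave quite differently from $\K$.

\begin{thm}\label{thm:deep}
Let $g\geq 3$ and $k\geq 1$. If $\J_k$ is the normal closure of $m$ elements, then
\[
m\geq\binom{4g^2+k+1}{k+2}^{-1}\cdot\frac1k\sum_{n\mid k}\mu(n)(g-1)^{k/n},
\]
where $\mu$ is the M\"obius function. In particular, for each $g$ only finitely many of the groups $\J_k$ are normal closures of one element.
\end{thm}

\begin{rem}
We do not decide which of the finitely many remaining terms $\J_k$, $k\geq 3$, are normal closures of one element. See Remark \ref{rem:stable} for a reduction of this problem in large genus.
\end{rem}

The results have a meaning for the moduli space of Riemann surfaces, whose regular orbifold covers correspond to normal subgroups of $\M$. By Corollary \ref{cor:long}, there is one closed Teichm\"uller geodesic with the following property: it lifts to a closed loop in a regular cover if and only if that cover is a quotient of the cover defined by $\K$.

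The paper is arranged as follows. Section \ref{sec:prem} collects the results that we quote. In Section \ref{sec:std} we introduce a rotation of $S_g$ and a standard system of curves, and use them to recognise central elements in quotients of $\M$. Theorem \ref{thm:kernel} is proved in Section \ref{sec:kernel}. Section \ref{sec:pa} contains the proofs of Theorem \ref{thm:long}, Corollary \ref{cor:long} and Theorem \ref{thm:crit}. In Section \ref{sec:deep} we use the action on homology to prove Theorem \ref{thm:deep}.

\section{Preliminaries}\label{sec:prem}

Throughout, $g\geq 3$. Curves are simple and closed, and curves and subsurfaces are considered up to isotopy. A mapping class is \emph{supported} in a subsurface if it has a representative equal to the identity outside that subsurface. A \emph{handle} is a subsurface of genus 1. A \emph{curve of genus $j$} is the boundary of a subsurface of genus $j$; it is also a curve of genus $g-j$. Twists about curves of the same genus are conjugate in $\M$. We refer to \cite{FM} for such applications of the change of coordinates principle.

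Let $X_1,X_2,X_3$ be disjoint subsurfaces of genera $j_1,j_2,j_3$ inside a subsurface $X$ of genus $j_1+j_2+j_3$. Denote their boundaries by $x_1,x_2,x_3$ and $x$. These four curves bound a four-holed sphere, and the \emph{lantern relation} reads
\begin{equation}\label{eq:lantern}
T_{x_{12}}T_{x_{13}}T_{x_{23}}=T_{x_1}T_{x_2}T_{x_3}T_x,
\end{equation}
where $x_{st}$ is the boundary of a suitable subsurface of genus $j_s+j_t$ containing $X_s\cup X_t$.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \cite{J1} The group $\I$ is the normal closure of $T_aT_{a'}^{-1}$, where $a,a'$ are non-separating curves bounding a two-holed torus. Moreover, $[\I,\M]=\I$.
\item \cite{J2} The group $\K$ is generated by twists about separating curves.
\item \cite{Men} The group $\M[m]$ is generated by $\I$ and the $m$-th powers of twists about non-separating curves.
\end{enumerate}
\end{thm}

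The next statement is a special case of a theorem of Clay, Leininger and Mangahas.

\begin{thm}\cite[Theorem 6.1]{CLM}\label{thm:clm}
Let $Z_1,\dots,Z_r$ be connected, proper, essential, non-annular subsurfaces which together fill $S_g$, none of which is contained in another. Let $f_i$ be supported in $Z_i$ and pseudo-Anosov on $Z_i$. Then $f_1^k\cdots f_r^k$ is pseudo-Anosov for all sufficiently large $k$.
\end{thm}

We also need two consequences of well known facts.

\begin{lem}\label{lem:partial}
Let $Z$ be as in Theorem \ref{thm:long}. Suppose that a normal subgroup $N$ of $\M$ contains an element $n_0$ which is supported in $Z$ and is not a product of powers of twists about components of $\partial Z$. Then $[N,\M]$ contains an element supported in $Z$ and pseudo-Anosov on $Z$.
\end{lem}

\begin{proof}
Let $\M(Z)$ be the group of mapping classes supported in $Z$. Its quotient $P$ by the boundary twists is the pure mapping class group of a once-punctured surface of genus $p\geq 2$ or of a twice-punctured torus. Thus $P$ has index two in the automorphism group of $\pi_1(S_p)$ or of a free group of rank 2. The inner automorphisms form a torsion-free normal subgroup of $P$ with trivial centraliser. Hence $P$ has trivial centre and no non-trivial finite normal subgroup.

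The image of $n_0$ in $P$ is non-trivial, so $[n_0,t]$ has non-trivial image for some $t\in\M(Z)$. Therefore the image of $[N,\M]\cap\M(Z)$ is an infinite normal subgroup of $P$. Such a subgroup contains a pseudo-Anosov element \cite[Chapter 7]{Iv}.
\end{proof}

\begin{lem}\label{lem:length}
Let $y$ be pseudo-Anosov, and let $u$ be a mapping class which is the identity on some handle. Then $\ell(uy^q)\to\infty$ as $q\to+\infty$. In particular, $uy^q$ is pseudo-Anosov for large $q$.
\end{lem}

\begin{proof}
The curve graph is $\delta$-hyperbolic, and $\ell(f)>0$ exactly when $f$ is pseudo-Anosov \cite{MM}. Let $y^+$ and $y^-$ be the attracting and repelling points of $y$ in its boundary.

We claim that $u(y^+)\neq y^-$. Otherwise $y$ and $uyu^{-1}$ share a fixed point. By \cite{BF} they then share both, and $u$ lies in the stabiliser of $\{y^+,y^-\}$, which contains $\langle y\rangle$ with finite index. Since $u$ is not pseudo-Anosov, it has finite order and is realised by an isometry of some hyperbolic metric. This isometry preserves two oriented geodesics meeting in one point, so it is the identity. This contradicts $u(y^+)=y^-$.

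Fix a vertex $o$ and put $w=uy^q$. As $q\to+\infty$ we have $wo\to u(y^+)$ and $w^{-1}o\to y^-$. By the claim, the Gromov product $(wo\,|\,w^{-1}o)_o$ is bounded by a constant $B$ independent of $q$. The standard estimate for isometries of a hyperbolic space \cite[Chapter 9]{CDP} gives
\begin{align*}
\ell(w)&\geq\mathrm{dist}(o,w^2o)-\mathrm{dist}(o,wo)-2\delta\\
&\geq\mathrm{dist}(o,wo)-2B-2\delta\\
&\geq q\,\ell(y)-\mathrm{dist}(o,uo)-2B-2\delta.\qedhere
\end{align*}
\end{proof}

\section{Standard curves}\label{sec:std}

Let $D$ be a round disc with $g$ small round holes centred at the vertices of a concentric regular $g$-gon, numbered cyclically. We represent $S_g$ as the double of $D$. Let $b_i$ be the boundary of the $i$-th hole. Let $a_i$ be the double of the radial arc from this hole to the outer boundary, and $c_i$ the double of the straight arc from it to the next hole. The rotation of $D$ by $2\pi/g$ induces an element $\rho\in\M$ of order $g$ with
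\[
\rho(a_i)=a_{i+1},\qquad\rho(b_i)=b_{i+1},\qquad\rho(c_i)=c_{i+1},
\]
where indices are taken modulo $g$.

\begin{defi}
The \emph{standard curves} are $a_1,\dots,a_g$, $b_1,\dots,b_g$ and $c_1,\dots,c_{g-1}$. Note that $c_g$ is not among them.
\end{defi}

The standard curves fill $S_g$, and the twists about them generate $\M$ by Lickorish's theorem \cite{Lick}.

For $1\leq s\leq t\leq g$ with $t-s+1<g$, let $S[s,t]$ be the double of a sector of $D$ containing exactly the holes $s,\dots,t$. It is a subsurface of genus $t-s+1$. It contains $a_i,b_i$ for $s\leq i\leq t$ and $c_i$ for $s\leq i<t$. Its boundary meets only $c_{s-1}$ and $c_t$, and all the other curves lie outside it.

Let $W$ be a regular neighbourhood of $a_1\cup b_1\cup c_1$. It is a two-holed torus with connected complement. One of its boundary components is $a_2$, and we call the other $a_2'$. The only standard curve meeting $a_2\cup a_2'$ is $b_2$.

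The following lemma plays the part of the standard pair criterion \cite[Lemma 3.2]{Les}, \cite[Section 2]{LM}. The generating set in (b) is familiar from work on torsion generators \cite{BrF,Kor}.

\begin{lem}\label{lem:central}
Let $R$ be a normal subgroup of $\M$ and let $u\in\M$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] There is $u'\in uR$ such that the twist about each standard curve commutes with $u$ or with $u'$.
\item[(b)] The element $u$ commutes with $T_{a_1}$, $T_{b_1}$ and $T_{c_1}$, and $[\rho,u]\in R$.
\end{enumerate}
Then $u$ is central in $\M/R$. Consequently $[\nc{u},\M]\subseteq R$.
\end{lem}

\begin{proof}
In case (a) the image of $u$ commutes with the image of every generator. In case (b) it commutes with the images of $\rho^iT_{a_1}\rho^{-i}$, $\rho^iT_{b_1}\rho^{-i}$ and $\rho^iT_{c_1}\rho^{-i}$ for all $i$, and these include all the generators. If $u$ is central in $\M/R$, then so is every element of $\nc{u}$.
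\end{proof}

\section{The Johnson kernel}\label{sec:kernel}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
For $g=3$ every essential separating curve has genus 1, and the statement is Theorem \ref{thm:known}(2). Let $g\geq 4$, so that $2\leq h\leq g-2$. We may assume that $d=\partial S[1,h-1]$ and $d'=\partial S[1,h]$. Put $R=\nc{T_{d'}T_d^{-1}}\subseteq\K$, and write $\equiv$ for equality in $\M/R$. We must show that every separating twist lies in $R$.

\textbf{Step 1:} all twists about curves of genus $h-1$, $h$ and $h+1$ have the same central image $z$ in $\M/R$.

The only standard curve meeting $d$ is $c_{h-1}$, and the only one meeting $d'$ is $c_h$. By Lemma \ref{lem:central}(a), the common image $z$ of $T_d$ and $T_{d'}$ is central. It is therefore also the image of every conjugate of these twists. Finally, a curve of genus $h+1$ is a curve of genus $g-h-1$, and this number equals $h-1$ or $h$.

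\textbf{Step 2:} if a subsurface of genus 2 with boundary $x$ contains two disjoint handles with boundaries $e,e'$, then $T_x\equiv T_eT_{e'}$.

Apply \eqref{eq:lantern} with $j_1=h-1$ and $j_2=j_3=1$. The curves $x_1$, $x_{12}$, $x_{13}$ and the outer curve of the lantern have genera $h-1$, $h$, $h$ and $h+1$. By Step 1,
\[
z^2\,T_{x_{23}}\equiv z^2\,T_{x_2}T_{x_3}.
\]
This is the required relation for the triple $(x_{23},x_2,x_3)$. All such triples are equivalent under $\M$, and $R$ is normal.

\textbf{Step 3:} if a subsurface $X$ of genus $j$, $1\leq j\leq g-1$, with boundary $x$ contains disjoint handles with boundaries $e_1,\dots,e_j$, then
\[
T_x\equiv T_{e_1}\cdots T_{e_j}.
\]

We use induction on $j$, following Johnson's use of the lantern relation in \cite{J1}. The case $j=1$ is trivial and the case $j=2$ is Step 2. For $j\geq 3$ let $X_2$ and $X_3$ be the last two handles. Let $X_1\subset X$ be a subsurface of genus $j-2$ which is disjoint from them and contains the other handles. Put $E=T_{e_1}\cdots T_{e_{j-2}}$. The induction hypothesis applies to $x_1,x_{12},x_{13}$ and $x_{23}$, so \eqref{eq:lantern} becomes
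\[
(ET_{e_{j-1}})(ET_{e_j})(T_{e_{j-1}}T_{e_j})\equiv ET_{e_{j-1}}T_{e_j}T_x.
\]
The twists $T_{e_i}$ commute with one another, hence $T_x\equiv ET_{e_{j-1}}T_{e_j}$.

\textbf{Step 4:} conclusion.

Choose disjoint handles in $S[1,h]$ with boundaries $e_1,\dots,e_h$, the first $h-1$ of which lie in $S[1,h-1]$. By Step 3,
\[
T_{e_1}\cdots T_{e_{h-1}}\equiv T_d\equiv T_{d'}\equiv T_{e_1}\cdots T_{e_h}.
\]
Thus $T_{e_h}\in R$, and so $R$ contains every twist about a curve of genus 1. By Step 3 it contains every separating twist, and $R=\K$ by Theorem \ref{thm:known}(2).
\end{proof}

\section{Pseudo-Anosov elements of large translation length}\label{sec:pa}

\subsection{Perturbing the rotation}

We first replace $\rho$ by a pseudo-Anosov element which remains periodic modulo $[N,\M]$.

\begin{lem}\label{lem:root}
Let $Z=W$, or $Z=S[1,p]$ with $2\leq p\leq g-1$, and let $N$ satisfy the hypothesis of Lemma \ref{lem:partial}. There is an element $n$ supported in $Z$ such that $y=\rho n$ is pseudo-Anosov and $y^g\in[N,\M]$.
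\end{lem}

\begin{proof}
By Lemma \ref{lem:partial} there is $f\in[N,\M]$ supported in $Z$ and pseudo-Anosov on $Z$. For $1\leq i\leq g$ put $Z_i=\rho^i(Z)$ and $f_i=\rho^if\rho^{-i}$. As $Z$ contains $a_1,b_1,c_1$, each standard curve lies in some $Z_i$. Hence the $Z_i$ fill $S_g$.

The image of $H_1(Z;\mathbb{Q})$ in $H_1(S_g;\mathbb{Q})$ contains $[b_t]$ exactly for $t=1$ if $Z=W$, and exactly for $1\leq t\leq p$ if $Z=S[1,p]$. Neither set of indices is invariant under a non-trivial cyclic shift. So the images of the groups $H_1(Z_i;\mathbb{Q})$ are distinct subspaces of equal dimension, and no $Z_i$ is contained in another.

Since $\rho^g=1$, we have
\[
(\rho f^k)^g=f_1^kf_2^k\cdots f_g^k.
\]
This element belongs to $[N,\M]$, and for large $k$ it is pseudo-Anosov by Theorem \ref{thm:clm}. For such $k$ take $n=f^k$.
\end{proof}

\subsection{Normal closures}

\begin{proof}[Proof of Theorem \ref{thm:long}]
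Let $N=\nc{u}$. After conjugating $u$ we may assume that $Z=W$ or $Z=S[1,p]$. Take $y=\rho n$ from Lemma \ref{lem:root} and put
\[
w_q=uy^{gq},\qquad q\geq 1.
\]
By Lemma \ref{lem:length}, $w_q$ is pseudo-Anosov for large $q$ and $\ell(w_q)\to\infty$. It remains to show that $R=\nc{w_q}$ equals $N$.

Since $y^{gq}\in[N,\M]\subseteq N$, we have $R\subseteq N$. The element $u$ commutes with every mapping class supported in $Z$, in particular with $n$. Therefore $R$ contains
\[
yw_qy^{-1}w_q^{-1}=yuy^{-1}u^{-1}=\rho u\rho^{-1}u^{-1}.
\]
Moreover, $u$ commutes with $T_{a_1},T_{b_1}$ and $T_{c_1}$. Lemma \ref{lem:central}(b) now gives $[N,\M]\subseteq R$. Hence $y^{gq}\in R$, and so $u=w_qy^{-gq}\in R$. Thus $R=N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:long}]
In each case we find $u$ and $Z$ satisfying the hypotheses of Theorem \ref{thm:long}.

\textbf{Case 1:} the Johnson kernel. Let $u=T_{d'}T_d^{-1}$ be the element from Theorem \ref{thm:kernel}. It is supported in a subsurface of genus $h$, whose complement $Z$ has genus $g-h\geq 2$. The twist about the boundary of a handle in $Z$ lies in $\K$ and is not a power of $T_{\partial Z}$.

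\textbf{Case 2:} the Torelli group and the level $m$ subgroups. For $m\geq 0$ put
\[
\beta=T_{a_2}T_{a_2'}^{-1},\qquad u=T_{a_1}^m\beta,\qquad R=\nc{u}.
\]
If $m=0$, then $R=\I$ by Theorem \ref{thm:known}(1). Let $m\geq 1$, so that $R\subseteq\M[m]$. Modulo $R$ we have $\beta=T_{a_1}^{-m}$. The twist $T_{b_2}$ commutes with $T_{a_1}$, and the twists about all other standard curves commute with $\beta$. By Lemma \ref{lem:central}(a) and Theorem \ref{thm:known}(1), $R$ contains $[\I,\M]=\I$. Hence $T_{a_1}^m\in R$, and $R=\M[m]$ by Theorem \ref{thm:known}(3).

The element $u$ is supported in $W$. Let $Z$ be a regular neighbourhood of $a_g\cup b_g\cup c_{g-1}$. It is a two-holed torus with connected complement, and it is disjoint from $W$. The twist about the boundary of a handle in $Z$ lies in $\I\subseteq R$ and is not a product of boundary twists of $Z$.

\textbf{Case 3:} $u\neq 1$ is supported in a subsurface of genus $j<g/2$. The complement $Z$ has genus $g-j>j\geq 1$, so some conjugate $u'$ of $u$ is supported in a subsurface $Y\subset Z$ of genus $j$. There is a curve disjoint from $Y$ which meets $\partial Z$ essentially. It is fixed by $u'$ but not by any non-zero power of $T_{\partial Z}$. Hence $u'$ is not a power of $T_{\partial Z}$.
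\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. Assume (1), and choose disjoint subsurfaces $Y_0,\dots,Y_r$ of genus $j$. We may conjugate the given normal generators $u_1,\dots,u_r$ so that $u_i$ is supported in $Y_i$.

The group $N/[N,\M]$ is generated by the classes of the $u_i$, and conjugate elements have the same class. So every class has a representative in $N$ supported in $Y_0$. Choose such an element $u_0$ for which the class of $u=u_0u_1\cdots u_r$ generates $N/[N,\M]$. Put $R=\nc{u}\subseteq N$.

Fix $i$ with $1\leq i\leq r$. By a change of coordinates we may assume that $Y_i=S[1,j]$ and that the other subsurfaces are
\[
S[j+2,2j+1],\ \dots,\ S[rj+2,(r+1)j+1].
\]
Then each standard curve is disjoint either from $Y_i$ or from all $Y_t$ with $t\neq i$. Modulo $R$, the element $u_i$ equals the inverse of $\prod_{t\neq i}u_t$. By Lemma \ref{lem:central}(a), $u_i$ is central in $\M/R$.

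This holds for every $i$, so $[N,\M]\subseteq R$. By the choice of $u_0$ we get $R=N$.

Finally, $u$ is supported in a subsurface of genus $(r+1)j$, whose complement $Z$ has genus greater than $j$. As in Case 3 above, some conjugate of $u_1$ is supported in $Z$ and is not a power of $T_{\partial Z}$. Theorem \ref{thm:long} gives (3).
\end{proof}

\begin{rem}\label{rem:stable}
Let $\J_k'\subseteq\J_k$ be the image in $\M$ of the $k$-th term of the Johnson filtration of a surface with one boundary component. By Church and Putman \cite{CP}, there is $j$ depending only on $k$ such that, for $g>j$, the group $\J_k'$ is the normal closure of the $k$-th term for a subsurface of genus $j$. By Church, Ershov and Putman \cite{CEP}, we can take $j$ so large that the latter group is finitely generated. Theorem \ref{thm:crit} therefore applies when $g$ is large compared with $k$. In that range, $\J_k'$ is the normal closure of one element if and only if $\J_k'/[\J_k',\M]$ is cyclic.
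\end{rem}

\section{Deep terms of the Johnson filtration}\label{sec:deep}

\subsection{Actions on homology groups}

Let $A_k$ be the group of automorphisms of $\pi$ acting trivially on $\pi/\gamma_{k+1}\pi$. Its image in $\mathrm{Out}(\pi)$ is $\J_k$, and $[A_k,A_l]\subseteq A_{k+l}$ by \cite{And}. Put
\[
H=H_1(S_g;\mathbb{Q}),\qquad V_k=(\J_k/\J_{k+1})\otimes\mathbb{Q}.
\]
The group $\M$ acts on $V_k$ by conjugation. We bound the dimension of $V_k$ from both sides.

\begin{lem}\label{lem:upper}
If $\J_k$ is the normal closure of $m$ elements, then
\[
\dim V_k\leq m\binom{4g^2+k+1}{k+2}.
\]
\end{lem}

\begin{proof}
Sending $\alpha\in A_k$ to the map $x\mapsto\alpha(x)x^{-1}$ embeds $A_k/A_{k+1}$ equivariantly in $\mathrm{Hom}(H_1(S_g;\mathbb{Z}),\gamma_{k+1}\pi/\gamma_{k+2}\pi)$. Iterated commutators give an equivariant surjection from $H^{\otimes(k+1)}$ onto $(\gamma_{k+1}\pi/\gamma_{k+2}\pi)\otimes\mathbb{Q}$, and the intersection form identifies $H$ with its dual. Since $\J_k/\J_{k+1}$ is a quotient of $A_k/A_{k+1}$, the module $V_k$ is a subquotient of $H^{\otimes(k+2)}$.

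Consequently $\mathbb{Q}[\M]$ acts on $V_k$ through its image $\mathcal{A}$ in $\mathrm{End}(H)^{\otimes(k+2)}$. This image is spanned by the tensors $f_*^{\otimes(k+2)}$, $f\in\M$, which are symmetric. As $\dim\mathrm{End}(H)=4g^2$, we get $\dim\mathcal{A}\leq\binom{4g^2+k+1}{k+2}$. The $m$ normal generators of $\J_k$ generate $V_k$ as an $\mathcal{A}$-module, so $\dim V_k\leq m\dim\mathcal{A}$.
\end{proof}

Exponential lower bounds for $\dim V_k$ are well known; see for instance \cite{Lev}. We include a proof for closed surfaces.

\begin{lem}\label{lem:lower}
We have $\dim V_k\geq\frac1k\sum_{n\mid k}\mu(n)(g-1)^{k/n}$.
\end{lem}

\begin{proof}
Let $F$ be the free group on $x_1,\dots,x_g$ and let $F'=\langle x_2,\dots,x_g\rangle$. For $v\in F'$ let $\psi_v$ be the automorphism of $F$ which fixes $F'$ pointwise and sends $x_1$ to $v^{-1}x_1v$. The map $v\mapsto\psi_v$ is a homomorphism.

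Collapsing the boundary of a handle $Y\subset S_g$ to a point gives the wedge of a torus and a closed surface $S'$ of genus $g-1$. Map the fundamental group of the torus onto $\langle x_1\rangle$. Map $\pi_1(S')$ onto $F'$ so that each $x_i$, $i\geq 2$, is the image of a non-separating simple loop $\alpha_i$ based at the wedge point. Together these maps give an epimorphism $\pi\to F$.

Sliding $Y$ along $\alpha_i$ is a bounding pair map, so it lies in $\I$. On the wedge it induces the point push along $\alpha_i$ on $S'$ and the identity on the torus. Hence this map or its inverse is represented by an element of $A_1$ which descends to the automorphism $\psi_{x_i}$ of $F$. As $F'$ is free, we obtain a homomorphism $\theta:F'\to A_1$ such that $\theta(v)$ descends to $\psi_v$ for every $v$. Since $\theta(\gamma_kF')\subseteq A_k$ for all $k$, it induces a homomorphism
\[
\gamma_kF'/\gamma_{k+1}F'\longrightarrow\J_k/\J_{k+1}.
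\]

We show that this homomorphism is injective. Recall that $\bigoplus_j\gamma_jF/\gamma_{j+1}F$ is the free Lie ring on $x_1,\dots,x_g$, and that the centraliser of $x_i$ in this ring is $\mathbb{Z}x_i$; see \cite[Chapter 5]{MKS}. Let $v\in\gamma_kF'$ and suppose that $\theta(v)$ represents an element of $\J_{k+1}$. Then $\psi_v$ acts on $F/\gamma_{k+2}F$ as conjugation by some $s\in F$. Modulo $\gamma_{k+2}F$, the element $s$ commutes with both $x_2$ and $x_3$. Considering its leading term in the Lie ring, we find that $s\in\gamma_{k+1}F$. So $\psi_v$ is trivial on $F/\gamma_{k+2}F$, that is, $[v,x_1]\in\gamma_{k+2}F$. The class of $v$ in degree $k$ thus commutes with $x_1$ and does not involve $x_1$. It is therefore zero, and $v\in\gamma_{k+1}F'$.

By Witt's formula \cite[Chapter 5]{MKS}, the group $\gamma_kF'/\gamma_{k+1}F'$ is free abelian of rank $\frac1k\sum_{n\mid k}\mu(n)(g-1)^{k/n}$.
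\end{proof}

\subsection{Normal closures}

\begin{proof}[Proof of Theorem \ref{thm:deep}]
The inequality follows from Lemmas \ref{lem:upper} and \ref{lem:lower}. For fixed $g$, the binomial coefficient is a polynomial in $k$ of degree $4g^2-1$, while the other factor is asymptotic to $(g-1)^k/k$. Since $g\geq 3$, the lower bound for $m$ tends to infinity exponentially fast. In particular it exceeds 1 for all but finitely many $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} S. Andreadakis, \emph{On the automorphisms of free groups and free nilpotent groups}, Proc. London Math. Soc. 15 (1965), 239--268.

\bibitem{BF} M. Bestvina, K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.

\bibitem{Bog} M. Boggi, \emph{A generating set for the Johnson kernel}, arXiv:2507.01560.

\bibitem{BrF} T. Brendle, B. Farb, \emph{Every mapping class group is generated by 6 involutions}, J. Algebra 278 (2004), 187--198.

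\bibitem{CEP} T. Church, M. Ershov, A. Putman, \emph{On finite generation of the Johnson filtrations}, J. Eur. Math. Soc. 24 (2022), 2875--2914.

\bibitem{CP} T. Church, A. Putman, \emph{Generating the Johnson filtration}, Geom. Topol. 19 (2015), 2217--2255.

\bibitem{CLM} M. Clay, C. Leininger, J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012), 249--278.

\bibitem{CDP} M. Coornaert, T. Delzant, A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Iv} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

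\bibitem{J1} D. Johnson, \emph{Homeomorphisms of a surface which act trivially on homology}, Proc. Amer. Math. Soc. 75 (1979), 119--125.

\bibitem{J2} D. Johnson, \emph{The structure of the Torelli group II}, Topology 24 (1985), 113--126.

\bibitem{Kor} M. Korkmaz, \emph{Mapping class group is generated by three involutions}, arXiv:1904.08156.

\bibitem{LM} J. Lanier, D. Margalit, \emph{Normal generators for mapping class groups are abundant}, Comment. Math. Helv. 97 (2022), 1--59.

\bibitem{Les} M. Le\'sniak, \emph{Torsion normal generators of the mapping class group of a non-orientable surface}, arXiv:1903.10285.

\bibitem{Lev} J. Levine, \emph{Pure braids, a new subgroup of the mapping class group and finite-type invariants}, Contemp. Math. 231, Amer. Math. Soc., 1999, 137--157.

\bibitem{Lick} W. B. R. Lickorish, \emph{A finite set of generators for the homeotopy group of a 2-manifold}, Proc. Cambridge Philos. Soc. 60 (1964), 769--778.

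\bibitem{MKS} W. Magnus, A. Karrass, D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{MM} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{Men} J. Mennicke, \emph{Zur Theorie der Siegelschen Modulgruppe}, Math. Ann. 159 (1965), 115--129.

\bibitem{Mor} S. Morita, \emph{Structure of the mapping class groups of surfaces: a survey and a prospect}, Geom. Topol. Monogr. 2 (1999), 349--406.

\end{thebibliography}

\end{document}
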